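\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}

\title[A first-moment proof of disorder relevance]{A first-moment proof of disorder relevance\\ for the random walk pinning model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger and Lacoin proved that disorder shifts the critical point of the random walk pinning model for $\gamma$-stable walks on $\Z$ with $\gamma\le 2/3$, and they gave lower bounds on the shift. We give a short, self-contained proof of these results, including the marginal case $\gamma=2/3$. An almost sure inequality lets us insert a likelihood ratio into the expansion of the partition function. The mean of the modified expansion is a geometric series whose ratio is explicit in Fourier variables. The proof needs no fractional moments, renewal theory or correlation inequality, and it removes the monotonicity assumption on the jump kernel.
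\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be a symmetric probability on $\Z$ such that
\begin{equation}\label{eq:J}
J(x)\asymp \varphi(|x|)\,|x|^{-1-\gamma},\qquad x\ne0,
\end{equation}
where $\gamma\in(0,1)$ and $\varphi:(0,\infty)\to(0,\infty)$ is slowly varying at infinity. Replacing $\varphi$ by an asymptotically equivalent function, we may assume that it is continuous. The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants. These constants, and those denoted by $c$ and $C$, depend only on $J$ and $\varphi$.

For $\rho\in(0,1)$, let $X$ and $Y$ be independent continuous-time random walks started at $0$, which jump by $x$ at rates $(1-\rho)J(x)$ and $\rho J(x)$ respectively. We write $\mathbf P,\mathbf E$ for averages over $X$ and $\E$ for averages over $Y$. The partition function of the random walk pinning model is the function of $Y$ given by
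\[
Z_t=\mathbf E\exp\Big(\beta\int_0^t\mathbf 1_{\{X_s=Y_s\}}\dd s\Big),\qquad t\in[0,\infty].
\]
The quenched critical point $\beta_c(\rho)$ is the infimum of the $\beta>0$ for which the free energy $\lim_{t\to\infty} t^{-1}\log Z_t$ is positive. This limit exists almost surely and is deterministic \cite{BL1}; we use that fact only to define $\beta_c$. Clearly
\[
\beta_c(\rho)\ge\beta_*(\rho):=\sup\{\beta\ge 0: Z_\infty<\infty\text{ almost surely}\}.
\]
The annealed critical point $\beta_0$ is the inverse of the Green function of $X-Y$ at the origin:
\begin{equation}\label{eq:beta0}
\frac1{\beta_0}=\frac1\pi\int_0^\pi\frac{\dd\theta}{\Psi(\theta)},
\qquad \Psi(\theta)=\sum_x J(x)(1-\cos\theta x).
\end{equation}
The integral is finite because $\gamma<1$; see \eqref{eq:Psi} below.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:J} with $\gamma\le2/3$.
\begin{enumerate}
\item[(i)] For every $\varphi$ and every $\rho\in(0,1)$, we have $\beta_c(\rho)\ge\beta_*(\rho)>\beta_0$.
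\item[(ii)] If $\gamma<2/3$ and $\varphi\equiv1$, then for all $\rho\in(0,1)$,
\[
\beta_*(\rho)-\beta_0\ge c
\begin{cases}
\rho&\text{if }\gamma<1/2,\\
\rho/\log(e/\rho)&\text{if }\gamma=1/2,\\
\rho^{(1-\gamma)/(2-3\gamma)}&\text{if }1/2<\gamma<2/3.
\end{cases}
\]
\item[(iii)] If $\gamma=2/3$ and $\varphi(t)\sim(\log t)^\kappa$ with $\kappa\in\mathbb R$, then for all $\rho\in(0,1/2)$,
\[
\log\big(\beta_*(\rho)-\beta_0\big)\ge-C\,h(\rho),\qquad
h(\rho)=
\begin{cases}
\rho^{-1/(3\kappa)}&\text{if }\kappa>1/3,\\
\rho^{-1}/\log(1/\rho)&\text{if }\kappa=1/3,\\
\rho^{-1}&\text{if }\kappa<1/3.
\end{cases}
\]
\end{enumerate}
\end{theorem}

For $\gamma=2/3$ and arbitrary $\varphi$, a quantitative bound is given in \eqref{eq:marginal}.

\subsection*{Previous results}
For simple random walk, a shift of the critical point was proved by Birkner and Sun \cite{BS1} in dimension $d\ge4$, and by Berger and Toninelli \cite{BT} and Birkner and Sun \cite{BS2} in dimension $3$. These proofs use fractional moments. Birkner, Greven and den Hollander \cite{BGdH} obtained a gap for strongly transient walks from a quenched large deviation principle. The preprint \cite{dHO} pursues that approach beyond strong transience, for equal jump rates and without a quantitative lower bound.

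The best known results for stable walks are due to Berger and Lacoin \cite[Theorems 1.3 and 1.4]{BL2}. They assume that $J(x)=\varphi(|x|)(1+|x|)^{-1-\gamma}$ and that $J$ is non-increasing in $|x|$. With $\beta_c$ in place of $\beta_*$, they prove (ii) for $\gamma\neq1/2$ and $\rho<1/2$, (i) for $\gamma=2/3$, and (iii). For $\kappa=1/3$ they state the weaker bound with $\rho^{-1}\log(1/\rho)$, although their Proposition~4.3 leads to the one above. Their companion paper \cite{BL1} shows that (ii) is sharp for $\gamma\ne1/2$, and that there is no shift for small $\rho$ when $\gamma>2/3$. We do not discuss the regime $\gamma>2/3$.

The proof in \cite{BL2} is the only earlier proof of these bounds that we know. It has four components:
\begin{itemize}
\item a renewal representation, with local renewal theorems and estimates on the homogeneous model;
\item a fractional-moment coarse-graining argument, which yields a finite-volume criterion;
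\item an enriched Poisson construction and an FKG comparison for the size-biased law of $Y$, which require monotonicity of $J$;
\item a rare event for each regime, analysed by moment estimates under that law and under the renewal bridge.
\end{itemize}

\subsection*{What is new}
Our contribution is a simpler proof. The four components are replaced by one explicit inequality, Proposition~\ref{prop:main}, which follows from the pathwise Lemma~\ref{lem:path} by summing a geometric series. Theorem~\ref{thm:main} then comes from two choices of a test function. We use only the exponential formula for Poisson processes, Doob's inequality, Fourier inversion and basic properties of slowly varying functions. As by-products, we remove the monotonicity assumption, which \cite{BL2} expected to require much heavier computations, and we need only the two-sided bound \eqref{eq:J}. The case $\gamma=1/2$ is covered as well.

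Several ideas come from earlier work. The expansion in collision times and the change of the jump rate of $Y$ are from \cite{BS1}, which adapts the change of measure of \cite{DGLT}. Treating long and short excursions differently, and paying only for visited blocks, goes back to \cite{AZ,GLT}; the union bound in Lemma~\ref{lem:path} is what remains of that coarse-graining. Inserting a function of the disorder before averaging is in the spirit of Morita's constrained annealing (see \cite{CG}), although our factor also depends on the collision times. The profile $|x|^{1/3}\varphi(|x|)^{-2}$ used when $\gamma=2/3$ was found in \cite{BL2}.

\section{A general lower bound on the shift}

For a symmetric function $g:\Z\to[0,1]$ and for $\lambda>0$, put
\[
\Psi_g(\theta)=\sum_xJ(x)g(x)(1-\cos\theta x),
\qquad
\mathcal E(\lambda)=\int_0^\pi\min\Big\{\frac{\lambda}{\Psi(\theta)^2},\frac{\lambda^{1/4}}{\Psi(\theta)^{5/4}}\Big\}\dd\theta .
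\]

\begin{proposition}\label{prop:main}
There is a universal constant $A$ with the following property. If $\rho\in(0,1)$, if $g:\Z\to[0,1]$ is symmetric, and if $\lambda:=\rho\sum_xJ(x)g(x)^2>0$, then
\begin{equation}\label{eq:main}
\frac1{\beta_0}-\frac1{\beta_*(\rho)}\ \ge\ \frac{\rho}{2\pi}\int_0^\pi\frac{\Psi_g(\theta)}{\Psi(\theta)^2}\dd\theta-A^2\,\mathcal E(\lambda).
\end{equation}
\end{proposition}

The idea is to multiply the jump rates of $Y$ by $1+g$. This lowers the Green function of $X-Y$ by an amount linear in $g$, which is the first term. The likelihood ratio of this change stays of order one for a time $1/\lambda$, and $\lambda$ is quadratic in $g$. The second term is the price of using the likelihood ratio on that time scale.

In the rest of this section we fix $\rho$ and $g$, and set $T=1/\lambda$.

\subsection{The likelihood ratio}
Let $\Pi$ be the Poisson process of jump times and jump sizes of $Y$. It has intensity $\mathrm dt\otimes\rho J$ on $(0,\infty)\times\Z$. Define
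\[
L_t=e^{-\rho t\sum_x J(x)g(x)}\prod_{(r,x)\in\Pi,\ r\le t}(1+g(x)),
\qquad k(s,t)=\mathbf P(X_{t-s}=Y_t-Y_s).
\]
For $s<t$, both $L_t/L_s$ and $k(s,t)$ depend only on the points of $\Pi$ with times in $(s,t]$. Their joint law depends only on $t-s$. For bounded $f:\Z\to\mathbb C$, the exponential formula reads
\begin{equation}\label{eq:exp}
\E\prod_{(r,x)\in\Pi,\ r\le t}f(x)=\exp\Big(\rho t\sum_xJ(x)(f(x)-1)\Big).
\end{equation}
We use it twice.

First take $f(x)=(1+g(x))e^{i\theta x}$. By symmetry of $J$ and $g$, this gives $\E[e^{i\theta Y_t}L_t]=e^{-\rho t(\Psi(\theta)+\Psi_g(\theta))}$. Fourier inversion gives $k(0,t)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-(1-\rho)t\Psi(\theta)}e^{i\theta Y_t}\dd\theta$. Hence
\begin{equation}\label{eq:pg}
p_g(t):=\E[k(0,t)L_t]=\frac1\pi\int_0^\pi e^{-t(\Psi+\rho\Psi_g)}\dd\theta,
\qquad
p(t):=\E[k(0,t)]=\frac1\pi\int_0^\pi e^{-t\Psi}\dd\theta,
\end{equation}
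the second identity being the same computation with $g=0$. In particular $p_g\le p$.

Next take $f=(1+g)^q$ with $q\in\mathbb R$. The case $q=1$ shows that $L$ is a positive martingale. By Taylor's formula, $(1+v)^q-1-qv\le a_qv^2$ for $v\in[0,1]$, where $a_q$ depends only on $q$. Since $\rho T\sum_x J(x)g(x)^2=1$, we obtain $\E L_T^q\le e^{a_q}$. Now let
\[
\zeta_j=\sup\big\{L_s/L_t:\ s,t\in[jT,(j+1)T]\big\},\qquad j=0,1,2,\dots
\]
These variables are i.i.d.\ and at least $1$. Both $L^8$ and $L^{-8}$ are submartingales, by convexity. The Cauchy--Schwarz inequality and Doob's $L^2$ inequality therefore give
\begin{equation}\label{eq:zeta}
\E\zeta_0^8=\E\Big[\sup_{t\le T}L_t^8\cdot\sup_{t\le T}L_t^{-8}\Big]
\le4\big(\E L_T^{16}\cdot\E L_T^{-16}\big)^{1/2}\le M
\end{equation}
for a universal constant $M\ge1$. We set $A=(2M)^{1/8}$.

\subsection{A pathwise inequality}
For $s<t$, write $u=(t-s)/T$ and define
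\[
w(s,t)=
\begin{cases}
A^{u}\,L_t/L_s&\text{if }u\le1\quad\text{(a \emph{short} step)},\\
2A^2u^{1/4}&\text{if }u>1\quad\text{(a \emph{long} step)}.
\end{cases}
\]

\begin{lemma}\label{lem:path}
There is an almost surely finite random variable $D$ such that
\[
1\le AD\prod_{i=1}^n w(t_{i-1},t_i)
\]
simultaneously for all $n\ge0$ and all $0=t_0<t_1<\dots<t_n$.
\end{lemma}

\begin{proof}
Define $D\ge1$ by the following sum over finite sequences of integers:
\[
D^8=\sum_{m\ge0}\ \sum_{0=j_0<j_1<\dots<j_m}\zeta_0^8\prod_{r=1}^m\frac{\zeta_{j_r}^8}{2M(j_r-j_{r-1})^2}.
\]
By independence and \eqref{eq:zeta}, $\E D^8\le M\sum_{m\ge0}(\pi^2/12)^m<\infty$. So $D$ is almost surely finite. Each term is at most the whole sum, so for all $0=j_0<\dots<j_m$,
\begin{equation}\label{eq:union}
\prod_{r=0}^m\zeta_{j_r}\le DA^m\prod_{r=1}^m(j_r-j_{r-1})^{1/4}.
\end{equation}

Now fix $0=t_0<\dots<t_n$ and put $u_i=(t_i-t_{i-1})/T$. Call $[jT,(j+1)T)$ the $j$th \emph{block}. Let $0=j_0<\dots<j_m$ be the indices of the blocks that contain some $t_i$. If there are $N$ long steps, deleting their open intervals from $[0,t_n]$ leaves $N+1$ closed intervals, possibly single points, which we call \emph{runs}.

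A short step cannot skip a block, so the blocks that meet the runs are exactly those with indices $j_0,\dots,j_m$. Distinct runs are more than $T$ apart, so no block meets two runs. Telescoping along each run, and then cutting the run at the multiples of $T$, we get
\begin{equation}\label{eq:tele}
\prod_{i\text{ short}}\frac{L_{t_{i-1}}}{L_{t_i}}
=\prod_{\text{runs }[a,b]}\frac{L_a}{L_b}\le\prod_{r=0}^m\zeta_{j_r}.
\end{equation}
A run $[a,b]$ meets at most $(b-a)/T+2$ blocks. Moreover, if $j_r-j_{r-1}\ge2$, then the step $i$ that leads from block $j_{r-1}$ to block $j_r$ is long, and $j_r-j_{r-1}\le u_i+1\le2u_i$. These two observations give
\[
m\le1+2N+\sum_{i\text{ short}}u_i,
\qquad
\prod_{r=1}^m(j_r-j_{r-1})\le\prod_{i\text{ long}}2u_i .
\]
Inserting them in \eqref{eq:union} and using \eqref{eq:tele}, we obtain
\[
\prod_{i\text{ short}}\frac{L_{t_{i-1}}}{L_{t_i}}
\le AD\prod_{i\text{ short}}A^{u_i}\prod_{i\text{ long}}2A^2u_i^{1/4}.
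\]
This is the claimed inequality.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
Expand the exponential in $Z_\infty$, use the independence of the increments of $X$, and apply Lemma~\ref{lem:path}. This gives
\[
Z_\infty=\sum_{n\ge0}\beta^n\int_{0=t_0<t_1<\dots<t_n}\prod_{i=1}^nk(t_{i-1},t_i)\dd t_i\ \le\ AD\,\widehat Z,
\]
where
\[
\widehat Z=\sum_{n\ge0}\beta^n\int_{0=t_0<t_1<\dots<t_n}\prod_{i=1}^nk(t_{i-1},t_i)\,w(t_{i-1},t_i)\dd t_i .
\]
For fixed times $t_i$, the $n$ factors $k(t_{i-1},t_i)w(t_{i-1},t_i)$ are independent, and the law of each depends only on $t_i-t_{i-1}$. By Tonelli's theorem,
\[
\E\widehat Z=\sum_{n\ge0}(\beta I)^n,\qquad I=\int_0^\infty\E[k(0,t)w(0,t)]\dd t.
\]
If $\beta I<1$, then $\widehat Z$ and $D$ are both almost surely finite, and hence so is $Z_\infty$. Therefore $1/\beta_*(\rho)\le I$.

It remains to bound $I$. By convexity, $A^u\le1+Au$ for $u\in[0,1]$. Together with \eqref{eq:pg} and $p_g\le p$, this shows that for all $t>0$,
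\[
\E[k(0,t)w(0,t)]\le p_g(t)+2A^2\min\{\lambda t,(\lambda t)^{1/4}\}\,p(t).
\]
We integrate over $t$ using \eqref{eq:pg}. For $a\in\{\frac14,1\}$ we have $\int_0^\infty t^ae^{-t\Psi}\dd t=\Gamma(1+a)\Psi^{-1-a}\le\Psi^{-1-a}$, so
\[
\frac1{\beta_*(\rho)}\le I\le\frac1\pi\int_0^\pi\frac{\dd\theta}{\Psi+\rho\Psi_g}+A^2\mathcal E(\lambda).
\]
Finally, $0\le\rho\Psi_g\le\Psi$ implies
\[
\frac1\Psi-\frac1{\Psi+\rho\Psi_g}\ge\frac{\rho\Psi_g}{2\Psi^2},
\]
and \eqref{eq:main} follows from \eqref{eq:beta0}. \qed

\section{Proof of Theorem \ref{thm:main}}

If the right side of \eqref{eq:main} is at least $\eta>0$, then $\beta_*(\rho)-\beta_0\ge\beta_0^2\eta$. So it suffices to choose $g$ for which the first term dominates the second.

We use the following standard facts \cite[Theorems 1.2.1 and 1.5.3, Propositions 1.5.8 and 1.5.10]{BGT}. Let $\ell$ be a fixed real power of $\varphi$. Then $\ell(sR)/\ell(R)\to1$ as $R\to\infty$, uniformly for $s$ in compact subsets of $(0,\infty)$. For fixed $a>0$ and all $R\ge1$,
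\begin{equation}\label{eq:sv}
\sup_{1\le y\le R}y^a\ell(y)+\int_{1/\pi}^Ry^{a-1}\ell(y)\dd y\le CR^a\ell(R),
\qquad
\int_R^\infty y^{-a-1}\ell(y)\dd y\le CR^{-a}\ell(R).
\end{equation}
The same bounds hold with sums in place of integrals. They imply
\begin{equation}\label{eq:Psi}
\Psi(\theta)\asymp\theta^\gamma\varphi(1/\theta),\qquad0<\theta\le\pi .
\end{equation}
Indeed, for $\theta\le1$ the upper bound follows from $1-\cos\theta x\le\min\{\theta^2x^2,2\}$ and \eqref{eq:sv} with $R=1/\theta$. The lower bound follows by keeping only the terms with $1/\theta\le x\le2/\theta$. On $[1,\pi]$ both sides are continuous and positive.

\subsection{The case $\gamma<2/3$}
Take $g$ equal to a constant $\delta\in(0,1]$. Then $\Psi_g=\delta\Psi$ and $\lambda=\rho\delta^2<1$, so \eqref{eq:main} becomes
\begin{equation}\label{eq:const}
\frac1{\beta_0}-\frac1{\beta_*(\rho)}\ge\frac{\rho\delta}{2\beta_0}-A^2\mathcal E(\rho\delta^2).
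\end{equation}
Suppose first that $\varphi\equiv1$, so that $\Psi(\theta)\ge c\theta^\gamma$. Put $\alpha=(1-\gamma)/\gamma>1/2$. Splitting the integral at $\theta=\lambda^{1/\gamma}$ gives
\[
\mathcal E(\lambda)\le C\lambda^{1/4}\int_0^{\lambda^{1/\gamma}}\theta^{-5\gamma/4}\dd\theta
+C\lambda\int_{\lambda^{1/\gamma}}^\pi\theta^{-2\gamma}\dd\theta
\le C\begin{cases}
\lambda&\text{if }\gamma<1/2,\\
\lambda\log(e/\lambda)&\text{if }\gamma=1/2,\\
\lambda^\alpha&\text{if }1/2<\gamma<2/3.
\end{cases}
\]
For $\varepsilon\in(0,1)$, choose in these three cases respectively
\[
\delta=\varepsilon,\qquad
\delta=\frac{\varepsilon}{\log(e/\rho)},\qquad
\delta=\varepsilon\rho^{(1-\alpha)/(2\alpha-1)}.
\]
The ratio $\mathcal E(\rho\delta^2)/(\rho\delta)$ is then at most $C\varepsilon$, $C\varepsilon\log(e/\varepsilon)$ and $C\varepsilon^{2\alpha-1}$ respectively. So for a small $\varepsilon$ independent of $\rho$, the right side of \eqref{eq:const} is at least $\rho\delta/(4\beta_0)$. Since $1+\frac{1-\alpha}{2\alpha-1}=\frac{1-\gamma}{2-3\gamma}$, this proves (ii).

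The only estimate on $\Psi$ used here was $\Psi(\theta)\ge c\theta^\gamma$. For a general $\varphi$, \eqref{eq:sv} and \eqref{eq:Psi} give $\Psi(\theta)\ge c\theta^{\gamma'}$ for any fixed $\gamma'\in(\gamma,2/3)$. The same argument with $\gamma'$ in place of $\gamma$ proves (i) for $\gamma<2/3$.

\subsection{The case $\gamma=2/3$}
Let $b(x)=|x|^{1/3}\varphi(|x|)^{-2}$ for $x\ne0$. For $R\ge1$ put
\begin{equation}\label{eq:psi}
\psi(R)=\varphi(R)^3\sum_{1\le|x|\le R}J(x)b(x)^2
\ \asymp\ \sum_{1\le n\le R}\frac1n\Big(\frac{\varphi(R)}{\varphi(n)}\Big)^3 .
\end{equation}
We claim that there is a constant $C_0$ such that, for all $\rho\in(0,1)$ and $R\ge1$,
\begin{equation}\label{eq:marginal}
\rho\,\psi(R)\ge C_0
\quad\Longrightarrow\quad
\beta_*(\rho)-\beta_0\ge\frac{c}{R^{1/3}\varphi(R)} .
\end{equation}
To prove this, take
\[
g(x)=\frac{1}{\sqrt{\rho\psi(R)}}\,\frac{b(x)}{b(R)}\quad\text{for }1\le|x|\le R,
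\qquad g(x)=0\quad\text{otherwise}.
\]
By \eqref{eq:sv}, $g\le C/\sqrt{C_0}$, which is at most $1$ if $C_0$ is large. By the definition of $\psi$, we have $\lambda=R^{-2/3}\varphi(R)$.

Consider the first term of \eqref{eq:main}. For an integer $x\neq0$, keeping only $\theta\in[1/|x|,2/|x|]$ and using \eqref{eq:Psi} gives $\int_0^\pi(1-\cos\theta x)\Psi(\theta)^{-2}\dd\theta\ge c\,b(x)$. Hence
\[
\rho\int_0^\pi\frac{\Psi_g}{\Psi^2}\dd\theta
\ \ge\ c\rho\sum_{1\le|x|\le R}J(x)g(x)b(x)
=\frac{c\,\sqrt{\rho\psi(R)}}{R^{1/3}\varphi(R)} .
\]
For the second term, substitute $y=1/\theta$ and split the integral at $y=R$. By \eqref{eq:Psi} and \eqref{eq:sv},
\[
\mathcal E(\lambda)\le C\lambda\int_{1/\pi}^R\frac{\dd y}{y^{2/3}\varphi(y)^2}
+C\lambda^{1/4}\int_R^\infty\frac{\dd y}{y^{7/6}\varphi(y)^{5/4}}
\le\frac{C}{R^{1/3}\varphi(R)} .
\]
The constants in the last two displays do not depend on $C_0$. Taking $C_0$ large therefore proves \eqref{eq:marginal}.

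For each fixed $K>1$, the terms with $R/K\le n\le R$ contribute $\log K+o(1)$ to the last sum in \eqref{eq:psi} as $R\to\infty$. Thus $\psi(R)\to\infty$, whatever $\varphi$ is. For every $\rho\in(0,1)$ we can therefore apply \eqref{eq:marginal} with some $R$, and this completes the proof of (i).

Finally, suppose that $\varphi(t)\sim(\log t)^\kappa$. Then \eqref{eq:psi} gives, for $R\ge3$,
\[
\psi(R)\asymp
\begin{cases}
(\log R)^{3\kappa}&\text{if }\kappa>1/3,\\
\log R\,\log\log R&\text{if }\kappa=1/3,\\
\log R&\text{if }\kappa<1/3.
\end{cases}
\]
Take $\log R=Kh(\rho)$ with $K$ a large constant. Then $\rho\psi(R)\ge C_0$ for all $\rho\in(0,1/2)$. For $\kappa=1/3$ this uses $h(\rho)\ge\rho^{-1/2}$, which gives $\log\log R\ge\frac12\log(1/\rho)$. Since $\varphi(R)\le CR^{2/3}$, \eqref{eq:marginal} yields
\[
\beta_*(\rho)-\beta_0\ge c/R=c\,e^{-Kh(\rho)}.
\]
As $h(\rho)\ge1$, taking logarithms proves (iii). \qed

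\end{document}
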